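\documentclass[12pt]{article}

\usepackage[a4paper, margin=2.6cm]{geometry}
\usepackage{amssymb, amsmath, amsthm, enumitem, cite}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Cne}{\mathcal{C}_{n, e}}
\newcommand{\Dne}{\mathcal{D}_{n, e}}
\newcommand{\Vne}{\mathcal{V}_{n, e}}

\title{A short solution to the spectral radius maximization\\ problem for connected graphs of given order and size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Damnjanovi\'c found the connected graphs of order $n$ and size $n - 1 + e$ with the largest spectral radius when $e \le 130$ or $n \ge e + 2 + 13\sqrt{e}$, and Stevanovi\'c later settled all the remaining cases. Both proofs are computer-assisted. Here, we give a short proof for every $n$ and $e$ that needs no computer. It rests on one inequality and a convexity argument.
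\end{abstract}

\bigskip\noindent
{\bf Keywords:} spectral radius, connected graph, threshold graph, walk generating function.

\bigskip\noindent
{\bf Mathematics Subject Classification:} 05C50, 05C35.

\section{Introduction}

All graphs in this paper are finite and simple. The \emph{spectral radius} $\rho(G)$ of a graph $G$ is the largest eigenvalue of its adjacency matrix $A(G)$. We write $V(G)$ for the vertex set, $\Gamma(i)$ for the neighborhood of a vertex $i$, and $\lor$ and $+$ for the join and the disjoint union. A \emph{threshold graph} is a graph whose vertices can be labeled $1, 2, \ldots$ so that
\begin{equation}\label{nested}
    \Gamma(j) \setminus \{ i \} \subseteq \Gamma(i) \qquad \mbox{whenever } i < j .
\end{equation}

Every integer $e \ge 0$ has a unique representation
\[
    e = \binom{k}{2} + t, \qquad 0 \le t \le k - 1,
\]
and the letters $k$ and $t$ keep this meaning throughout. Let $S = S_e$ be the star $K_{1, e}$. Let $Q = Q_e$ be $K_k$ if $t = 0$, and otherwise let it be $K_k$ with one more vertex, which has $t$ neighbors. Brualdi and Hoffman \cite{bruhoff} proved for $t = 0$ that $Q$ has the largest spectral radius among the graphs with $e$ edges, and Rowlinson \cite{rowlinson} proved it for every $t$.

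In 1986, Brualdi and Solheid \cite{brusol} posed the same question for the set $\Cne$ of connected graphs with $n \ge 2$ vertices and $n - 1 + e$ edges. This set is nonempty exactly when $n \ge b_e := |V(Q_e)| + 1$, and we call its members of largest spectral radius \emph{extremal}. For a graph $H$ with fewer than $n$ vertices, let
\[
    H^{[n]} := \left( H + (n - 1 - |V(H)|) K_1 \right) \lor K_1 .
\]
The two natural candidates are $\Dne := Q_e^{[n]}$ and, for $n \ge e + 2$, $\Vne := S_e^{[n]}$.

Brualdi and Solheid showed that extremal graphs are threshold graphs, and they settled the case $e \le 3$. In 1988, Cvetkovi\'c and Rowlinson \cite{cvetrow} proved that $\Vne$ is the only extremal graph when $e \ge 4$ and $n$ is large. In 1991, Bell \cite{bell} solved the case $t = 0$, $k \ge 4$, where $\Vne$ takes over from $\Dne$ at the order $f(k)$, with
\begin{equation}\label{bell_f}
    f(\lambda) := \frac{1}{2} (\lambda + 1)(\lambda + 6) + 7 + \frac{32}{\lambda - 3} + \frac{16}{(\lambda - 3)^2} .
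\end{equation}
A part of the case $t = k - 1$ was solved in 2002 by Olesky, Roy and van den Driessche \cite{ord}.

In 2025, Damnjanovi\'c \cite{dam} located the order at which the two candidates change places for every $e \ge 4$. Put $u := k - 1 - t$ and $\Psi_e(\lambda) := 4(a_3 \lambda^3 - a_2 \lambda^2 - a_1 \lambda + a_0)$, where
\begin{align*}
    a_3 &= \tbinom{k - 1}{2} (e - k + t), & a_2 &= (k - 2) e (e - k + 2) - (k + 1) t u,\\
    a_1 &= e \left( (e - k)(k + t - 1) - (t - 1) u \right), & a_0 &= e (e - k) t u .
\end{align*}
When expanded in $k$ and $t$, this is the cubic $\Psi_e$ of \cite[Section~4]{dam}. Denote its largest real root by $\psi_e$, and put
\[
    \omega_e := e + 2 + \frac{\psi_e(\psi_e + 1)(\psi_e^2 - \psi_e - 2e)}{\psi_e^2 - e} .
\]
The next theorem is due to Damnjanovi\'c for $4 \le e \le 130$. Stevanovi\'c \cite{stev} extended it to every $e$ in 2026.

\begin{theorem}[\hspace{1sp}{\cite{brusol, dam, stev}}]\label{main_th}
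    Let $n \ge b_e$. If $e \le 3$, then $\Dne$ is the only extremal graph in $\Cne$. If $e \ge 4$, then $\omega_e > e + 2$ and the extremal graphs in $\Cne$ are:
    \begin{enumerate}[label=\textbf{(\roman*)}]
        \item $\Dne$ alone, if $n < \omega_e$;
        \item $\Dne$ and $\Vne$, if $n = \omega_e$;
        \item $\Vne$ alone, if $n > \omega_e$.
    \end{enumerate}
\end{theorem}

For $e > 130$, Damnjanovi\'c obtained the following result by a separate argument.

\begin{theorem}[\hspace{1sp}{\cite{dam}}]\label{large_th}
    If $e > 130$ and $n \ge e + 2 + 13\sqrt{e}$, then $\Vne$ is the only extremal graph in $\Cne$.
\end{theorem}

The proof of Theorem \ref{main_th} in \cite{dam} uses Bell's theorem for $t = 0$ and otherwise examines the threshold graphs of size $e \le 130$ one by one on a computer. The proof in \cite{stev} is an induction along a Bellman recursion. It relies on several families of machine-checked certificates, including 1766 Sturm cases, and it takes the comparison of the two candidates from \cite{dam}.

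Here, we prove both theorems using only the Perron--Frobenius theorem and the Rayleigh principle; see \cite[Chapters~8 and~9]{godroy}. After the standard reductions of Section \ref{sc_prel}, the task is to maximize a walk generating function over the threshold graphs of size $e$. In Section~\ref{sc_walk}, we bound this function in terms of just two parameters of the graph. The resulting inequality is an equality for both $Q$ and $S$, and convexity excludes every other graph. In Section \ref{sc_comp}, we compare the two candidates and finish the proof of Theorem \ref{main_th}. In Section~\ref{sc_last}, we bound $\omega_e$ by Bell's function and obtain Theorem \ref{large_th} with $7$ in place of $13$.

Several ingredients come from earlier work. Lemma \ref{order_lemma} is a case of the classical formula for the spectrum of a join \cite{cds}, and an equivalent statement is used in \cite{dam}. The formulation of the problem through walk functions at a fixed argument appears in \cite{stev}, as does identity~\eqref{psi_identity}. Eigenvalue equations are also summed over an initial block of vertices in \cite[Section~5]{dam}, where the strategy is credited to Bell; see \cite{chengweng} for related quotient matrix bounds. To our knowledge, Lemma \ref{key_lemma} and the convexity argument that follows it are new.

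\section{Preliminaries}\label{sc_prel}

Threshold graphs are always labeled so that \eqref{nested} holds. Their adjacency matrices are then \emph{stepwise}: if $ij$ is an edge with $i < j$, then so is every pair $i'j'$ with $i' < j'$, $i' \le i$ and $j' \le j$. For completeness, we prove the reduction of Brualdi and Solheid by the usual edge rotation.

\begin{lemma}[\hspace{1sp}{\cite{brusol}}]\label{threshold_lemma}
    Every extremal graph $G \in \Cne$ has the form $H \lor K_1$, where $H$ is a threshold graph of size $e$.
\end{lemma}
\begin{proof}
    Label the vertices $0, 1, \ldots, n - 1$ so that the unit Perron vector $z$ is nonincreasing. Suppose that $i < j$ and that a vertex $w \neq i$ is adjacent to $j$ but not to $i$. Replacing the edge $jw$ by $iw$ gives a graph $G'$ with $z^\intercal A(G') z \ge \rho(G)$ and $(A(G') z)_i > \rho(G) z_i$. Hence $\rho(G') > \rho(G)$, so $G'$ must be disconnected.

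    If some $w \neq 0$ were not adjacent to $0$, we could take $i = 0$ and let $j$ be the neighbor of $w$ on a shortest path to $0$, and $G'$ would be connected. Thus $0$ is adjacent to all the other vertices. Any replacement with $i \ge 1$ would now preserve connectedness, so none is possible. Therefore, $H = G - 0$ satisfies \eqref{nested}.
\end{proof}

For a graph $H$ and $\lambda > \rho(H)$, let $x = \sum_{\ell \ge 0} \lambda^{-\ell} A(H)^\ell \mathbf{1}$, where $\mathbf{1}$ is the all-ones vector. We call $x$ the \emph{walk vector} of $H$ at $\lambda$. Its entries are at least $1$, and it is the only solution of
\begin{equation}\label{walk_eq}
    \lambda x_i = \lambda + \sum_{j \in \Gamma(i)} x_j \qquad (i \in V(H)) .
\end{equation}
If $H$ is a threshold graph and $i < j$, then \eqref{nested} and \eqref{walk_eq} give $(\lambda + A(H)_{ij})(x_i - x_j) \ge 0$, so $x_1 \ge x_2 \ge \cdots$. We define the \emph{walk function} $W_H$ and its companion $N_H$ by
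\[
    W_H(\lambda) := \sum_{i \in V(H)} (x_i - 1), \qquad N_H(\lambda) := \lambda^2 + 1 - W_H(\lambda) .
\]
Neither function changes when isolated vertices are added to $H$.

\begin{lemma}\label{order_lemma}
    The function $N_H$ is strictly increasing on $(\rho(H), +\infty)$. For any $n > |V(H)|$, we have $\rho(H^{[n]}) > \rho(H)$ and $N_H(\rho(H^{[n]})) = n$.
\end{lemma}
\begin{proof}
    The first claim holds because $W_H$ is a power series in $1 / \lambda$ with nonnegative coefficients. For the second, we may assume that $|V(H)| = n - 1$. Let $\lambda = \rho(H \lor K_1)$, which exceeds $\rho(H)$ because $H \lor K_1$ is connected. Scale the Perron vector so that the added vertex has the entry $\lambda$. The other entries then satisfy \eqref{walk_eq}, and the eigenvalue equation at the added vertex reads $\lambda^2 = n - 1 + W_H(\lambda)$.
\end{proof}

The walk vector of $S$ equals $\lambda(\lambda + e) / (\lambda^2 - e)$ at the center and $\lambda(\lambda + 1) / (\lambda^2 - e)$ at the leaves. Therefore,
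\begin{equation}\label{star_eq}
    W_S(\lambda) = \frac{e(2\lambda + e + 1)}{\lambda^2 - e}, \qquad N_S(\lambda) = e + 2 + \frac{\lambda(\lambda + 1)(\lambda^2 - \lambda - 2e)}{\lambda^2 - e} .
\end{equation}
Note that $\rho(S) = \sqrt{e} < k$, and that $\rho(Q) < k$ since $Q$ is a proper subgraph of $K_{k + 1}$. Thus $W_Q$ and $W_S$ are both defined on $[k, +\infty)$.

\section{Walk functions of threshold graphs}\label{sc_walk}

In this section, we show that no threshold graph other than $Q$ and $S$ needs to be considered. Fix $e \ge 4$, so that $k \ge 3$, and fix $\lambda \ge k$. We use the abbreviations
\[
    L = \lambda(\lambda + 1), \qquad \delta = \lambda + 1 - k, \qquad s = \delta + t, \qquad M = \binom{k - 1}{2},
\]
and note that $1 \le \delta \le s \le \lambda$. For a graph $H$ with $\rho(H) < \lambda$, let $c_H = \lambda + k + W_H(\lambda)$.

Let $H$ be a threshold graph of size $e$. We disregard isolated vertices when identifying graphs in this section, so we may assume that $H$ has more than $k$ vertices. The \emph{type} of $H$ is the pair $(m, d)$, where $m$ is the number of nonadjacent pairs in $\{1, 2, \ldots, k\}$ and $d$ is the degree of the vertex $k + 1$. The graphs $Q$ and $S$ have the types $(0, t)$ and $(M, 1)$, respectively. Our main tool is the polynomial
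\[
    \Phi(m, d, c) := L(L + t - m - \delta c) + (t - m)(cd + t + m) + \delta (t + m)(c + t + m + 1 - d) .
\]

\begin{lemma}\label{key_lemma}
    Let $H$ be a threshold graph of size $e$ and type $(m, d)$ with $\rho(H) < \lambda$. Then:
    \begin{enumerate}[label=\textbf{(\roman*)}]
        \item $m \le M$, with equality only for $H = S$, and $1 \le d \le t + m$ unless $t = m = d = 0$;
        \item $\Phi(m, d, c_H) \ge 0$ if $m \le t$, and $\Phi(m, 1, c_H) \ge 0$ if $m > t$.
    \end{enumerate}
    Moreover, $\Phi(0, t, c_Q) = \Phi(M, 1, c_S) = 0$.
\end{lemma}
\begin{proof}
    Let $X = \{1, 2, \ldots, k\}$ and $Y = V(H) \setminus X$, and recall that $A(H)$ is stepwise. Since $e \ge \binom{k}{2}$, no vertex of $X$ is isolated. The vertex $1$ is adjacent to all the other nonisolated vertices, so $m \le M$. If $m = M$, then $2$ and $3$ are nonadjacent, hence every edge contains $1$ and $H = S$.

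    An edge inside $Y$ would force a clique on $k + 1$ vertices, which has more than $e$ edges. So $Y$ is independent, and exactly $p := t + m$ edges join $X$ to $Y$. For $i \in X$, let $r_i$ be the number of neighbors of $i$ in $Y$. We have $\Gamma(k + 1) = \{1, \ldots, d\}$, and $r_i \ge 1$ if and only if $i \le d$. Therefore,
    \begin{equation}\label{aux_r}
        r_1 + \cdots + r_d = p \qquad \mbox{and} \qquad r_1 \le p + 1 - d .
    \end{equation}
    In particular, $1 \le d \le p$ unless $p = d = 0$, which completes the proof of (i).

    Let $x$ be the walk vector of $H$, and write $c = c_H$, $y = x_{k + 1}$ and $\sigma = x_1 + \cdots + x_k$. Then $c = \lambda + \sigma + \sum_{j \in Y} (x_j - 1)$. For $i \in X$, equation \eqref{walk_eq} gives
    \begin{equation}\label{aux_1}
        (\lambda + 1) x_i = \lambda + x_i + \sum_{j \in \Gamma(i)} x_j \le c + r_i ,
    \end{equation}
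    with equality when $i$ is adjacent to all the other nonisolated vertices, and thus for $i = 1$. Since $\lambda(y - 1) = x_1 + \cdots + x_d$, it follows that
    \begin{equation}\label{aux_2}
        L(y - 1) \le cd + p, \qquad \mbox{and} \qquad L(y - 1) \ge c + r_1 \quad \mbox{if } d \ge 1 .
    \end{equation}

    Now sum the equality in \eqref{aux_1} over $i \in X$. If $X$ were a clique with no edges to $Y$, the right-hand side would be $k\lambda + k\sigma$. Each of the $m$ nonadjacent pairs in $X$ subtracts at least $2y$ from this, and each of the $p$ edges to $Y$ adds at most $y$. Hence
    \begin{equation}\label{aux_3}
        \delta \sigma \le k \lambda + (t - m) y .
    \end{equation}
    Summing \eqref{walk_eq} over $Y$ and multiplying by $\lambda + 1$, we also get
    \begin{equation}\label{aux_4}
        L(c - \lambda - \sigma) = (\lambda + 1) \sum_{i \in X} r_i x_i \le p (\lambda + 1) x_1 = p(c + r_1) .
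    \end{equation}
    Add $L$ times \eqref{aux_3} to $\delta$ times \eqref{aux_4}. The terms with $\sigma$ cancel and $(\delta + k)\lambda = L$, so
    \begin{equation}\label{aux_5}
        0 \le L(L + t - m - \delta c) + (t - m) L (y - 1) + \delta p (c + r_1) .
    \end{equation}

    If $m \le t$, then the upper bounds in \eqref{aux_r} and \eqref{aux_2} turn \eqref{aux_5} into $\Phi(m, d, c) \ge 0$. If $m > t$, then by the lower bound in \eqref{aux_2}, the last two terms of \eqref{aux_5} add up to at most $(t - m + \delta p)(c + r_1)$. Since $t - m + \delta p \ge 0$ and $r_1 \le p$, we obtain $\Phi(m, 1, c) \ge 0$. This proves (ii).

    For $H = Q$, we have $m = 0$ and $d = p = t$, equality holds in \eqref{aux_1} with $r_i = 1$ for each $i \le t$, and all the edges to $Y$ end at $k + 1$. For $H = S$, we have $d = 1$ and $r_1 = p$, and every leaf has the entry $y$. In both cases, \eqref{aux_3} and \eqref{aux_4} are equalities, $L(y - 1) = cd + p$ and $p r_1 = p(p + 1 - d)$. Thus \eqref{aux_5} becomes $\Phi(m, d, c) = 0$.
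\end{proof}

The polynomial $\Phi$ is affine in $d$, so it is controlled by its values on the sides $m = 0$, $d = 1$ and $d = t + m$ of the region in Lemma \ref{key_lemma}(i). Directly from the definition, we have
\begin{align}
    \label{side_1} \Phi(0, d, c) &= \Phi(0, t, c) - t(t - d)(c - \delta),\\
    \label{side_2} \Phi(m, 1, c) &= \Phi(0, 1, c) + m \left( (\delta - 1)(c + 2t + m) + 2t - L \right),\\
    \label{side_3} \frac{\Phi(m, t + m, c)}{L + s - m} &= L - (c + 1) \left( \delta - \frac{s^2 - m^2}{L + s - m} \right) \qquad (0 \le m \le t) .
\end{align}
Since $s^2 < L$ and $\delta \ge 1$, identity \eqref{side_3} shows that $\Phi(0, t, c)$ is strictly decreasing in $c$. So is $\Phi(M, 1, c)$, in which the coefficient of $c$ is $t - M + \delta(t + M - L) \le \delta(2t + M - L)$, while $2t + M \le (k - 1)(k + 2)/2 < L$. By the last claim of Lemma \ref{key_lemma}, this means that
\begin{equation}\label{corners}
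    c \ge c_Q \iff \Phi(0, t, c) \le 0, \qquad c \ge c_S \iff \Phi(M, 1, c) \le 0 .
\end{equation}

\begin{proposition}\label{walk_prop}
    Let $e \ge 4$ and $\lambda > k$, and let $H$ be a threshold graph of size $e$ with $\rho(H) < \lambda$. If $W_H(\lambda) \ge \max \{ W_Q(\lambda), W_S(\lambda) \}$, then $H$ is $Q$ or $S$, up to isolated vertices.
\end{proposition}
\begin{proof}
    Let $(m, d)$ be the type of $H$ and let $c = c_H$, so that $c > \delta$. By \eqref{corners}, we have $\Phi(0, t, c) \le 0$ and $\Phi(M, 1, c) \le 0$. If $m = M$, then $H = S$. If $m = 0$, then $d \le t$ and $\Phi(0, d, c) \ge 0$ by Lemma \ref{key_lemma}. In this case, \eqref{side_1} forces $d = t$, hence $H = Q$.

    Suppose that $0 < m < M$. By \eqref{side_1}, we have $\Phi(0, 1, c) \le \Phi(0, t, c) \le 0$. Since $\delta > 1$, identity \eqref{side_2} shows that $\Phi(\,\cdot\,, 1, c)$ is strictly convex. It is nonpositive at $0$ and $M$, so
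    \[
        \Phi(m, 1, c) < 0 .
    \]
    Lemma \ref{key_lemma}(ii) now implies that $m \le t$ and $\Phi(m, d, c) \ge 0$. On the other hand,
    \[
        \frac{s^2 - m^2}{L + s - m} \le \frac{s^2 - m}{L + s - m} < \frac{s^2}{L + s},
    \]
    so \eqref{side_3} yields
    \[
        \frac{\Phi(m, t + m, c)}{L + s - m} < \frac{\Phi(0, t, c)}{L + s} \le 0 .
    \]
    The affine function $\Phi(m, \,\cdot\,, c)$ is thus negative at both $1$ and $t + m$. It is then negative at $d \in [1, t + m]$ as well, which is a contradiction.
\end{proof}

\section{Comparison of the two candidates}\label{sc_comp}

We now determine which of $W_Q$ and $W_S$ is larger, and then prove Theorem \ref{main_th}. For $e \ge 4$, let $\xi = \xi_e$ be the positive solution of $\xi(\xi - 1) = 2e$. Then $k \le \xi < k + 1$ and $\xi > 3$, while \eqref{star_eq} gives $N_S(\xi) = e + 2$.

\begin{lemma}\label{sign_lemma}
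    Let $e \ge 4$. For any $\lambda \ge k$, the numbers $W_S(\lambda) - W_Q(\lambda)$ and $\lambda - \psi_e$ have the same sign. Moreover, $\psi_e > \xi$ and $\omega_e = N_S(\psi_e) = N_Q(\psi_e) > e + 2$.
\end{lemma}
\begin{proof}
    From $\Phi(0, t, c_Q) = 0$ and \eqref{side_3}, and from \eqref{star_eq}, we get
    \begin{equation}\label{c_values}
        c_Q + 1 = \frac{L(L + s)}{\delta L - ts}, \qquad c_S + 1 = \frac{L(\lambda + e)}{\lambda^2 - e} - (e - k),
    \end{equation}
    where both denominators are positive. Since $s = \lambda - u$, clearing the denominators gives
    \begin{align}\label{psi_identity}
    \begin{split}
        (\lambda^2 &- e)(\delta L - ts) \left( W_S(\lambda) - W_Q(\lambda) \right)\\
        &= \left( \lambda^3 + (k + 1)\lambda^2 + e\lambda + e(e - k) \right) \left( \lambda^3 - (k - 2)\lambda^2 - (k + t - 1)\lambda + tu \right)\\
        &\qquad - (\lambda^2 + \lambda)(\lambda^2 + 2\lambda - u)(\lambda^2 - e)\\
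        &= a_3 \lambda^3 - a_2 \lambda^2 - a_1 \lambda + a_0 = \tfrac{1}{4} \Psi_e(\lambda) .
    \end{split}
    \end{align}
    We have $e - k = k(k - 3)/2 + t \ge \max \{ t, 1 \}$. Hence $a_3 > 0$ and
    \[
        a_1 \ge e(e - k)(k + t - 1 - u) = 2te(e - k),
    \]
    so that $2a_0 \le u a_1 \le \lambda a_1$. The derivative of $\Psi_e(\lambda) / (4\lambda^2)$, which is $a_3 + (\lambda a_1 - 2a_0) / \lambda^3$, is therefore at least $a_3$ on $[k, +\infty)$. To prove the claim about signs and the inequality $\psi_e > \xi$, it now suffices to show that $W_S(\xi) < W_Q(\xi)$.

    Let $\lambda = \xi$ and $c = c_S$. Then $\lambda^2 - e = \lambda + e$, so \eqref{c_values} gives $c = L - (e - k + 1) = L - M - t$. Substituting this into \eqref{side_1} and \eqref{side_2} and using $\Phi(M, 1, c) = 0$, we obtain
    \[
        \Phi(0, t, c) = t(t - 1)(L - M - s) - M \left( 3t - (2 - \delta)(L + t) \right) .
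    \]
    Here, $L - M - s > M$ because $L = 2e + 2\xi$. Also, $2 - \delta = k + 1 - \xi = 2(k - t) / (\xi + k) \ge 1 / \xi$, which implies
    \[
        3t - (2 - \delta)(L + t) \le 3t - (\xi + 1) < 3t - 4 \le t(t - 1) .
    \]
    Thus $\Phi(0, t, c_S) > 0$, and \eqref{corners} gives $c_S < c_Q$, as required.

    Finally, $\omega_e = N_S(\psi_e)$ by \eqref{star_eq}. This number equals $N_Q(\psi_e)$ because $W_S(\psi_e) = W_Q(\psi_e)$, and it exceeds $N_S(\xi) = e + 2$ by Lemma \ref{order_lemma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_th}]
    By Lemma \ref{threshold_lemma}, any extremal graph is of the form $G = H \lor K_1$, where $H$ is a threshold graph of size $e$. Write $\gamma = \rho(\Dne)$ and, if $n \ge e + 2$, $\chi = \rho(\Vne)$.

    Up to isolated vertices, $Q$ is the only threshold graph of size $e \le 2$. For $e = 3$, there are two, namely $Q = K_3$ and $S = K_{1, 3}$. If $\mathcal{V}_{n, 3}$ is defined, then $\gamma > 2$ and
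    \[
        W_S(\gamma) = \frac{6(\gamma + 2)}{\gamma^2 - 3} < \frac{6}{\gamma - 2} = W_Q(\gamma) .
    \]
    Hence $N_S(\gamma) > n$, and $\chi < \gamma$ by Lemma \ref{order_lemma}.

    Now let $e \ge 4$. If $n = k + 1$, then $n < \omega_e$ and $\Cne$ contains only $K_n = \Dne$. Otherwise, $K_{k + 1}$ is a proper subgraph of $\Dne$, so $\lambda := \rho(G) \ge \gamma > k$. By Lemma \ref{order_lemma}, we have $\lambda > \rho(H)$ and $N_H(\lambda) = n \le N_Q(\lambda)$. We claim that $n \le N_S(\lambda)$ as well. If $n \ge e + 2$, this follows from $\lambda \ge \chi$. If $n < e + 2$ and $\lambda \ge \xi$, it follows from $N_S(\xi) = e + 2$. If $\lambda < \xi$, then $N_S(\lambda) > N_Q(\lambda) \ge n$ by Lemma \ref{sign_lemma}.

    We have shown that $W_H(\lambda) \ge \max \{ W_Q(\lambda), W_S(\lambda) \}$. By Proposition \ref{walk_prop}, either $G \cong \Dne$, or $n \ge e + 2$ and $G \cong \Vne$. Since $\omega_e > e + 2$, it only remains to compare $\gamma$ and $\chi$ for $n \ge e + 2$. In this case, $N_Q(\gamma) = N_S(\chi) = n$, so by Lemmas \ref{order_lemma} and \ref{sign_lemma}, the numbers
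    \[
        \chi - \gamma, \qquad n - N_S(\gamma) = W_S(\gamma) - W_Q(\gamma), \qquad \gamma - \psi_e, \qquad N_Q(\gamma) - N_Q(\psi_e) = n - \omega_e
    \]
    all have the same sign. Statements (i)--(iii) follow.
\end{proof}

\section{An explicit range of extremality for \texorpdfstring{$\Vne$}{V(n, e)}}\label{sc_last}

Theorem \ref{large_th} now amounts to an upper bound on $\omega_e$. We show that Bell's function \eqref{bell_f} provides such a bound for every $t$.

\begin{theorem}\label{omega_th}
    For any $e \ge 4$, we have $\omega_e \le f(\xi_e)$.
\end{theorem}
\begin{proof}
    We first prove that
    \begin{equation}\label{q_bound}
        W_Q(\lambda) \le \frac{2e}{\lambda + 1 - \xi} \qquad (\lambda \ge k) .
    \end{equation}
    If $t = 0$, then $Q = K_k$ and $\xi = k$, and equality holds. Suppose that $t \ge 1$. Let $x$ be the walk vector of $Q$, and write $v_i = x_i - 1$ and $W = W_Q(\lambda)$. The graph $Q$ has $t$ vertices of degree $k$, then $u + 1$ vertices of degree $k - 1$, and a last vertex of degree $k - 1 - u$. Summing \eqref{walk_eq} over all the vertices therefore gives
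    \[
        \lambda W = 2e + (k - 1) W + t v_1 - u v_{k + 1} .
    \]
    By \eqref{walk_eq}, we also have $v_1 - v_k = x_{k + 1} / (\lambda + 1) \le t x_1 / \lambda = v_{k + 1}$, hence
    \[
        k v_1 - W = (u + 1)(v_1 - v_k) - v_{k + 1} \le u v_{k + 1} .
    \]
    Consequently, $t v_1 - u v_{k + 1} \le \frac{t}{k} (k v_1 - u v_{k + 1}) \le \frac{t}{k} W$. Since $\xi - k = 2t / (\xi + k - 1) \ge t / k$, we conclude that $\lambda W \le 2e + (\xi - 1) W$, which is \eqref{q_bound}.

    Next, $2e = \xi(\xi - 1)$ gives the identity
    \[
        (\lambda + 1 - \xi)(2\lambda + e + 1) - 2(\lambda^2 - e) = \tfrac{1}{2} (\xi - 2) \left( (\xi - 3)\lambda - (\xi - 1)^2 \right),
    \]
    whose right-hand side vanishes at $\lambda_0 = \xi + 1 + \frac{4}{\xi - 3}$. By \eqref{star_eq} and \eqref{q_bound}, this implies
    \[
        W_Q(\lambda_0) \le \frac{2e}{\lambda_0 + 1 - \xi} = W_S(\lambda_0) = e - \xi .
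    \]
    Lemma \ref{sign_lemma} now gives $\psi_e \le \lambda_0$, and therefore
    \begin{equation}\label{omega_bound}
        \omega_e \le N_S(\lambda_0) = \lambda_0^2 + 1 - e + \xi = e + 4\xi + 10 + \frac{32}{\xi - 3} + \frac{16}{(\xi - 3)^2} .
    \end{equation}
    The last expression equals $f(\xi)$.
\end{proof}

Our final result contains Theorem \ref{large_th}.

\begin{corollary}
    If $e > 130$ and $n \ge e + 2 + 7\sqrt{e}$, then $\Vne$ is the only extremal graph in $\Cne$.
\end{corollary}
\begin{proof}
    We have $16 < \xi < \sqrt{2e} + 1$, so the last two terms of \eqref{omega_bound} add up to less than $3$ and $\omega_e < e + 2 + 4\sqrt{2e} + 15$. Since $(7 - 4\sqrt{2}) \sqrt{e} > 1.34 \cdot 11.4 > 15$, we get $\omega_e < e + 2 + 7\sqrt{e} \le n$, and Theorem \ref{main_th}(iii) applies.
\end{proof}

\end{document}
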